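\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Kirwan Surjectivity for 3-Sasakian Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
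Let a compact connected Lie group $K$ act on a compact 3-Sasakian manifold $S$, with 3-Sasakian quotient $S\red K$ an orbifold of dimension $4n+3$. The 3-Sasakian surjectivity problem asks whether the Kirwan map
\[
H^r_K(S,\Q)\longrightarrow H^r(S\red K,\Q)
\]
is onto for $r\leq 2n+1$. We prove that if $K$ is a torus, it is an isomorphism in this whole range, for every $S$. For arbitrary $K$ we prove that it is an isomorphism for $r<n$, and we show that for every $n$ surjectivity can fail in degree $n$ or $n+1$. The positive results come from sharp Lefschetz theorems for the zero set of the moment map. As an application, we answer a question of Boyer, Galicki and Piccinni about the topology of their non-toric 3-Sasakian manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a compact connected 3-Sasakian manifold, and let a compact connected Lie group $K$ act on $S$ by automorphisms, with 3-Sasakian moment map
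\[
\mu: S\longrightarrow \fk^*\otimes\R^3.
\]
Assume that $K$ acts with finite stabilizers on $N=\mu^{-1}(0)$. By \cite{BGM}, the quotient
\[
S\red K:=N/K
\]
is then a 3-Sasakian orbifold, of dimension $4n+3=\dim S-4\dim K$. We assume $n\geq 0$. Restriction to $N$ defines the {\em Kirwan map}
\begin{equation}\label{kirwan map}
\kappa: H^r_K(S,\Q)\longrightarrow H^r_K(N,\Q)\cong H^r(S\red K,\Q).
\end{equation}
Whether Kirwan's surjectivity theorem \cite{Kirwan} has an analogue for \eqref{kirwan map} is one of the questions to which the 2004 workshop \cite{AIM} was devoted. Above the middle dimension, the cohomology of $S\red K$ lies in odd degrees \cite{GS} and is missed by $\kappa$ already when $S$ is a sphere and $K$ is a circle. The problem therefore concerns the range $r\leq 2n+1$.\footnote{As far as we recall, the conjecture that $\kappa$ is surjective throughout this range is due to C.~Boyer.}

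For torus quotients of round spheres, the cohomology has been computed: see \cite{BGM} for circles, \cite{BGMR, Hepworth} for quotients of dimension $7$, and \cite{Bielawski} for the Betti numbers in all dimensions. These computations use the large symmetry group of such a quotient. The parallel problem for hyperk\"ahler quotients has been approached by Morse theory \cite{JKK, Fisher} and by Lefschetz--Sommese theorems \cite{FJMR}, and counterexamples to surjectivity in that setting appear in \cite{McN}.

\vspace{.3em}

This paper settles the 3-Sasakian problem. The answer is positive for tori, with no hypothesis on $S$.

\begin{thm}\label{torus thm}
Suppose that $K$ is a torus of dimension $k\geq 1$. Then the pair $(S,N)$ is $(2n+1)$-connected, and $\kappa$ is an isomorphism for $r\leq 2n+1$. In this range the odd Betti numbers of $S\red K$ vanish, and
\[
b_{2j}(S\red K)=\sum_{i=0}^{j}\binom{k+i-1}{i}\,b_{2j-2i}(S)\qquad (0\leq j\leq n).
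\]
\end{thm}

Poincar\'e duality supplies the remaining Betti numbers. When $S$ is a sphere, the formula reduces to that of \cite{Bielawski}. For general groups the answer is negative, and about half of the range survives.

\begin{thm}\label{general thm}
\mbox{}
\begin{enumerate}
\item For every $S$ and $K$, the pair $(S,N)$ is $n$-connected. Hence $\kappa$ is an isomorphism for $r<n$ and is injective for $r=n$.
\item For every $n\geq 0$, there is an action on a round sphere for which $(S,N)$ is not $(n+1)$-connected. There is also one for which $\kappa$ is not surjective, in degree $n$ if $n$ is even and in degree $n+1$ if $n$ is odd.
\end{enumerate}
\end{thm}

For nonabelian groups, an injectivity statement persists up to the middle dimension. Recall that $Sp(1)$ acts on every compact 3-Sasakian orbifold, with quotient a quaternion-K\"ahler orbifold.

\begin{thm}\label{injectivity thm}
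Suppose that a maximal torus of $K$ acts with finite stabilizers on the zero set of its own moment map. Then the quaternion-K\"ahler Kirwan map
\[
H^r_{K}\big(S/Sp(1),\Q\big)\longrightarrow H^r\big((S\red K)/Sp(1),\Q\big)
\]
is injective for $r\leq 2n+1$.
\end{thm}

The first 3-Sasakian manifolds known to be neither homogeneous nor toric were the families $\mathcal{M}^{11}(\bp)$ and $\mathcal{M}^{15}(\bp)$ of Boyer, Galicki and Piccinni \cite{BGP}. Those authors showed that the rational cohomology is independent of the admissible weight vector $\bp$. They asked for the topology of these manifolds, above all for $\pi_1$ and $H_2$ \cite[Section~5]{BGP}.

\begin{corollary}\label{BGP cor}
The manifolds $\mathcal{M}^{11}(\bp)$ and $\mathcal{M}^{15}(\bp)$ are simply connected, with second integral homology group $\Z$. Their Poincar\'e polynomials are, respectively,
\begin{gather*}
1+t^2+2t^4+2t^7+t^9+t^{11},\\
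1+t^2+3t^4+3t^6+3t^9+3t^{11}+t^{13}+t^{15}.
\end{gather*}
In particular, none of them is homotopy equivalent to a 3-Sasakian quotient of a sphere by a torus.
\end{corollary}

We prove the connectivity statements by bounding Morse indices from below, in the manner of Bott's proof of the Lefschetz theorem \cite{Bott}. The functions are norm-squares of moment maps, as in \cite{Kirwan} and, for circle actions on quaternion-K\"ahler manifolds, in \cite{Battaglia}. For general $K$, averaging the Hessian over quaternionic lines shows that a quarter of the relevant directions are negative; a similar count occurs in Yang--Mills theory \cite{Taubes}. For a torus, we impose the moment map equations along a generic flag in $\fk$. Each critical point then involves only one complex structure, and a quarter improves to a half.

The quotients in Theorem \ref{general thm}(2) are known spaces. We detect their extra classes by the method of \cite{McN}, using a symmetry of the quotient that lies in a connected group of symmetries of the ambient space. Theorem \ref{injectivity thm} combines Theorem \ref{torus thm} with the abelianization technique of \cite{Martin, HP} and the Hodge--Riemann relations. We do not determine the cokernel of $\kappa$ for a general nonabelian action.

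\begin{convention}
Cohomology has rational coefficients unless others are indicated. We write $\dim S=4m-1$ and $k=\dim K$, so that $n=m-k-1$. A pair $(A,B)$ is {\em $q$-connected} if $\pi_i(B)\to\pi_i(A)$ is bijective for $i<q$ and surjective for $i=q$.
\end{convention}

\section{Geometry of the Quotient}
Our reference for the basic facts of 3-Sasakian geometry is \cite[Chapter~13]{BG}.

\subsection{The Cone and the Moment Map}
Let $C=\R_{>0}\times S$, with metric $g=d\rho^2+\rho^2g_S$, and identify $S$ with $\{\rho=1\}$. By definition, $C$ is hyperk\"ahler, with parallel complex structures $I_1,I_2,I_3$. The Euler field $E=\rho\,\partial_\rho$ is the gradient of $\rho^2/2$ and satisfies $\nabla E=\operatorname{id}$. The fields $I_aE$ generate an isometric action of $Sp(1)$ that has finite stabilizers and rotates $(I_1,I_2,I_3)$ through $SO(3)$.

The group $K$ acts on $C$ preserving $\rho$, $g$ and each $I_a$, and it commutes with $Sp(1)$. We use the same letter for $X\in\fk$ and its vector field. The endomorphism $B_X=\nabla X$ is skew and commutes with each $I_a$, so $I_aB_X$ is symmetric. Since $[X,E]=0$, we have $B_XE=X$. The components of the moment map are
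\[
\mu_a^X=\tfrac12\, g(I_aX,E),\qquad X\in\fk,\quad a=1,2,3.
\]
The map $\mu$ is $K\times Sp(1)$-equivariant, and $\mu_a^X$ vanishes wherever $X$ does. Differentiating gives
\[
2\,d\mu_a^X(v)=g(I_aB_Xv,E)+g(I_aX,v)=2\,g(I_aX,v).
\]
Thus, on $C$,
\begin{equation}\label{grad and hess}
\operatorname{grad}\mu_a^X=I_aX,\qquad \Hess\mu_a^X(v,v)=g(I_aB_Xv,v).
\end{equation}
Differentiating $\mu_a^X$ along $Y\in\fk$, we also obtain
\begin{equation}\label{bracket}
g(I_aX,Y)=\mu_a^{[Y,X]},
\end{equation}
where the bracket is that of vector fields.

For a subalgebra $\fa\subseteq\fk$, let $N_\fa\subseteq S$ be the common zero set of the $\mu_a^X$ with $X\in\fa$. Put $\fa(x)=\{X(x): X\in\fa\}$, and let $\HH\fa(x)\subseteq T_xC$ be its quaternionic span.

\begin{lemma}\label{transverse}
If $x\in N_\fa$ and $\fa\to\fa(x)$ is injective, then the map $S\to\fa^*\otimes\R^3$ induced by $\mu$ is a submersion at $x$.
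\end{lemma}
\begin{proof}
By \eqref{bracket} and the definition of $\mu$, the subspaces $\R E$, $I_1\fa(x)$, $I_2\fa(x)$ and $I_3\fa(x)$ of $T_xC$ are mutually orthogonal. By \eqref{grad and hess}, the gradients of the $3\dim\fa$ components are therefore tangent to $S$ and linearly independent.
\end{proof}

\subsection{The Twistor Space}\label{sec:twistor}
Let $U\subset Sp(1)$ be the circle generated by $I_1E$. As a representation of $U$ we have $\R^3=\R\oplus\C_u$, for a nonzero weight $u\in H^2(BU)$.

Let $M$ be a compact 3-Sasakian orbifold of dimension $4d+3$. Its twistor space $Z=M/U$ is a compact K\"ahler orbifold of complex dimension $2d+1$, with complex structure induced by $I_1$. We choose the sign of $u$ so that its image in $H^2_U(M)=H^2(Z)$ is a K\"ahler class. Harmonic theory is valid on $Z$ \cite{Baily}. It gives the Hodge decomposition, the hard Lefschetz theorem and the Hodge--Riemann relations, just as on a K\"ahler manifold.

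Fix $\mathbf{j}\in Sp(1)$ that acts on $U$ by inversion. It carries $I_1$ to $-I_1$, and so induces an antiholomorphic map $\sigma: Z\to Z$ with $\sigma^*u=-u$.

For manifolds, the next proposition is a form of results in \cite{Salamon, GS} and \cite{NT, Fujiki}. We need it for orbifolds, so we give a proof.

\begin{prop}\label{hodge prop}
Let $r\leq 2d+1$.
\begin{enumerate}
\item If $r$ is odd, then $H^r(M)=0$ and $H^r(Z)=0$.
\item If $x\in H^r(Z)$ is nonzero, then $x\cdot\sigma^*x\neq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P^r\subseteq H^r(Z)$ be the primitive part, which is preserved by $\sigma^*$. By hard Lefschetz and the Gysin sequence, pullback is an isomorphism $P^r\to H^r(M)$. It intertwines $\sigma^*$ with $\mathbf{j}^*$, which is the identity because $Sp(1)$ is connected. Hence $\sigma^*$ is the identity on $P^r\otimes\C$. But pullback by an antiholomorphic map exchanges the types $(p,q)$ and $(q,p)$. So only types $(p,p)$ occur in $P^r\otimes\C$, and (1) follows.

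For (2), we may now take $r=2j$ with $j\leq d$. Write $x=\sum_{p\leq j}u^{j-p}x_p$ with $x_p\in P^{2p}$. Then $\sigma^*x=\sum_p(-u)^{j-p}x_p$. Distinct Lefschetz components are orthogonal, so
\[
(-1)^j\int_Z x\cdot\sigma^*x\cdot u^{2d+1-2j}=\sum_{p\leq j}(-1)^p\int_Z x_p^2\,u^{2d+1-2p}.
\]
Each $x_p$ is real, primitive and of type $(p,p)$. By the Hodge--Riemann relations, the right-hand side is positive.
\end{proof}

\subsection{Equivariant Cohomology}
We record two consequences of the Serre spectral sequence.

\begin{lemma}\label{free lemma}
Let a torus $G$ act on $S$. In degrees at most $2m-1$, the graded vector spaces $H^*_G(S)$ and $H^*(BG)\otimes H^*(S)$ are isomorphic. If $a\in H^*_G(S)$ and $p\in H^*(BG)$ are nonzero and homogeneous, with $\deg a+\deg p\leq 2m-1$, then $pa\neq 0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{hodge prop}(1) to $S$, for which $d=m-1$. It shows that $E_2=H^*(BG)\otimes H^*(S)$ vanishes in odd total degrees up to $2m-1$. Hence $E_2=E_\infty$ in total degrees up to $2m-1$. Since $E_2$ is free over the domain $H^*(BG)$, the product of $p$ with the leading term of $a$ is nonzero in $E_\infty$.
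\end{proof}

\begin{lemma}\label{borel lemma}
Let a compact connected group $G$ act on a $q$-connected pair of manifolds $(A,B)$. Then $H^r_G(A)\to H^r_G(B)$ is bijective for $r<q$ and injective for $r=q$.
\end{lemma}
\begin{proof}
We have $H^r(A,B)=0$ for $r\leq q$. The spectral sequence of the pair gives $H^r_G(A,B)=0$ for $r\leq q$.
\end{proof}

\section{Proofs of Theorems \ref{torus thm}, \ref{general thm}(1) and \ref{injectivity thm}}

\subsection{Index Bounds and Connectivity}
The {\em index} of a quadratic form, possibly degenerate, is the largest dimension of a subspace on which it is negative definite.

\begin{lemma}\label{morse lemma}
Let $P$ be a closed manifold, let $\phi: P\to\R^s$ be a smooth map with $0$ as a regular value, and put $f=\frac12|\phi|^2$. Suppose that the Hessian of $f$ has index at least $q+1$ at each critical point where $f>0$. Then $(P,\phi^{-1}(0))$ is $q$-connected.
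\end{lemma}
\begin{proof}
For small $\epsilon>0$, the number $\epsilon$ is a regular value of $f$, and $\{f\leq\epsilon\}$ is a tubular neighborhood of $\phi^{-1}(0)$. Perturb $f$ on a compact subset of $\{f>\epsilon\}$ so that it becomes a Morse function on $\{f\geq\epsilon\}$. The original critical set there is compact, and a lower bound on the index is an open condition. Hence, if the perturbation is $C^2$-small, all the new critical points have index at least $q+1$; compare \cite[\S22]{Milnor}. Up to homotopy, $P$ is thus obtained from $\phi^{-1}(0)$ by attaching cells of dimension at least $q+1$.
\end{proof}

We compute Hessians by Lagrange multipliers. Suppose that $P\subset C$ is a submanifold, that $L$ is a function on $C$ with $L-f$ constant on $P$, and that $dL$ vanishes at $x\in P$. Then the Hessian of $f|_P$ at $x$ is the restriction of $\Hess L$ to $T_xP$. We also use that, for functions $\phi_i$ on $C$,
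\begin{equation}\label{square}
\Hess\Big(\tfrac12\sum_i\phi_i^2\Big)=\sum_i(d\phi_i)^2+\sum_i\phi_i\Hess\phi_i.
\end{equation}

\subsection{Arbitrary Groups}
\begin{proof}[Proof of Theorem \ref{general thm}(1)]
Choose a basis $e_1,\dots,e_k$ of $\fk$, and put $f=\frac12\sum_{a,i}(\mu_a^{e_i})^2$ on $C$. By Lemma \ref{transverse}, $0$ is a regular value of $\mu|_S$. Let $x$ be a critical point of $f|_S$ with $f(x)>0$, and set
\[
X_a=\sum_i\mu_a^{e_i}(x)\,e_i\in\fk.
\]
By \eqref{grad and hess}, criticality means that
\begin{equation}\label{critical general}
I_1X_1+I_2X_2+I_3X_3=cE\quad\text{at } x
\end{equation}
for some $c\in\R$. Pairing with $E$ gives $c=4f(x)>0$. In particular, $E\in\HH\fk(x)$.

Let $\cH\subset T_xC$ be the orthogonal complement of $\HH\fk(x)$. It is a quaternionic subspace, of quaternionic dimension at least $m-k=n+1$. It is orthogonal to $E$ and to the gradients of all components of $\mu$, so $\cH\subseteq T_xS\cap\ker d\mu$. Take $L=f-c\rho^2/2$. By \eqref{grad and hess} and \eqref{square}, the Hessian of $f|_S$ is given on $\cH$ by
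\[
v\longmapsto\sum_{a=1}^3 g(I_aB_{X_a}v,v)-c|v|^2.
\]
By Proposition \ref{linear algebra}(1), this form has index at least $n+1$. Lemmas \ref{morse lemma} and \ref{borel lemma} finish the proof.
\end{proof}

\subsection{Tori}
Suppose now that $K$ is a torus. As $S$ is compact, only finitely many subspaces $\fs\subseteq\fk$ occur as Lie algebras of stabilizers. Choose a complete flag
\[
0=\fk_0\subset\fk_1\subset\dots\subset\fk_k=\fk
\]
in general position with respect to them. Thus, for every $j$ and $\fs$, either $\fs\cap\fk_j=0$ or $\fs+\fk_j=\fk$. The $\fk_j$ need not be rational. Writing $N_j=N_{\fk_j}$, we have
\[
S=N_0\supseteq N_1\supseteq\dots\supseteq N_k=N.
\]

\begin{lemma}\label{flag lemma}
For $x\in N_j$, the map $\fk_j\to\fk_j(x)$ is injective.
\end{lemma}
\begin{proof}
Let $\fs$ be the Lie algebra of the stabilizer of $x$, and suppose that $\fs\cap\fk_j\neq0$. Then $\fs+\fk_j=\fk$. Since $\mu(x)$ vanishes on both $\fs$ and $\fk_j$, we get $x\in N$. This contradicts the finiteness of stabilizers on $N$.
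\end{proof}

Fix $j\geq1$ and $X\in\fk_j\smallsetminus\fk_{j-1}$. Put $\phi=(\mu_1^X,\mu_2^X,\mu_3^X)$ and $f=\frac12|\phi|^2$. By Lemmas \ref{transverse} and \ref{flag lemma}, the set $N_{j-1}$ is a closed manifold, cut out transversely in $S$. Moreover, $0$ is a regular value of $\phi|_{N_{j-1}}$, with preimage $N_j$.

\begin{prop}\label{torus index}
At each critical point $x$ of $f|_{N_{j-1}}$ with $f(x)>0$, the Hessian has index at least $2(m-j)$.
\end{prop}
\begin{proof}
Rotating the triple $(I_1,I_2,I_3)$ changes neither $f$ nor $N_{j-1}$. We may therefore assume that $\phi(x)=(s,0,0)$ with $s>0$. There are Lagrange multipliers $Y_1,Y_2,Y_3\in\fk_{j-1}$ and $c\in\R$ such that, with $W=sX+Y_1$,
\begin{equation}\label{critical torus}
I_1W+I_2Y_2+I_3Y_3=cE\quad\text{at } x.
\end{equation}
Because $\fk$ is abelian, \eqref{bracket} shows that $I_1\fk(x)$, $I_2\fk(x)$ and $I_3\fk(x)$ are mutually orthogonal. Pairing \eqref{critical torus} with $I_2Y_2$ thus gives
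\[
|Y_2(x)|^2=2c\,\mu_2^{Y_2}(x)=0.
\]
By Lemma \ref{flag lemma}, $Y_2=0$ in $\fk$. Likewise $Y_3=0$. Pairing \eqref{critical torus} with $E$ gives $c=2\mu_1^W(x)=2s^2>0$, so $E\in\HH\fk_j(x)$.

Let $\cH$ be the orthogonal complement of $\HH\fk_j(x)$ in $T_xC$. It has quaternionic dimension at least $m-j$, and it lies in $T_xN_{j-1}\cap\ker d\phi$. Take $L=f+\mu_1^{Y_1}-c\rho^2/2$. By \eqref{grad and hess} and \eqref{square}, the Hessian of $f|_{N_{j-1}}$ is given on $\cH$ by
\[
v\longmapsto g(I_1B_Wv,v)-c|v|^2.
\]
Now apply Proposition \ref{linear algebra}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus thm}]
For $j\leq k$ we have $2(m-j)\geq 2n+2$. By Proposition \ref{torus index} and Lemma \ref{morse lemma}, each pair $(N_{j-1},N_j)$ is $(2n+1)$-connected, and hence so is $(S,N)$. By Lemma \ref{borel lemma}, $\kappa$ is bijective for $r\leq2n$ and injective for $r=2n+1$. In the latter degree its target is zero, by Proposition \ref{hodge prop}(1). The Betti numbers are then given by Lemma \ref{free lemma}.
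\end{proof}

\begin{remark}
The connectivity bound is attained. For the circle acting on $S^{4m-1}\subset\HH^m$ with all weights equal to $1$, we have $n=m-2$, and $N$ is the Stiefel manifold of $2$-frames in $\C^m$ \cite{BGM}. Thus $\pi_{2n+1}(N)=\Z$, whereas $\pi_{2n+1}(S)=0$.
\end{remark}

\subsection{Abelianization}
Return to a general $K$. Let $T\subseteq K$ be a maximal torus with Lie algebra $\ft$, and let $\ell$ be the number of positive roots.

\begin{remark}\label{torus remark}
If $T$ acts with finite stabilizers on $N_\ft$, then $K$ acts with finite stabilizers on $N$. Indeed, $N$ is a $K$-invariant subset of $N_\ft$, and every circle in $K$ is conjugate to a circle in $T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{injectivity thm}]
The map in question is the restriction $H^r_{K\times Sp(1)}(S)\to H^r_{K\times Sp(1)}(N)$. Passing to the maximal torus $G=T\times U$ is injective on rational equivariant cohomology. So it suffices to show that a nonzero $a\in H^r_G(S)$, with $r\leq 2n+1$, has nonzero restriction to $N$.

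The orbifold $S\red T$ has dimension $4d+3$, where $d=n+2\ell$. Let $Z=N_\ft/G$ be its twistor space, so that $H^*(Z)=H^*_G(N_\ft)$. Regard the roots $\alpha$ as elements of $H^2(BT)$, and set
\[
b=a\prod_{\alpha>0}\alpha(\alpha+u)\in H^{r+4\ell}_G(S).
\]
We have $r+4\ell\leq 2d+1\leq 2m-1$. Hence $b\neq0$, by Lemma \ref{free lemma}. By Theorem \ref{torus thm} for $T$ and Lemma \ref{borel lemma} for $G$, the restriction $\overline{b}\in H^*(Z)$ is also nonzero.

Write $\overline{a}\in H^*(Z)$ for the restriction of $a$. Since $\mathbf{j}$ commutes with $T$, the map $\sigma^*$ fixes each $\alpha$. Proposition \ref{hodge prop}(2) now yields
\begin{equation}\label{nonvanishing}
0\neq\overline{b}\cdot\sigma^*\overline{b}=\overline{a}\cdot\sigma^*\overline{a}\cdot\prod_{\alpha>0}\alpha^2(\alpha+u)(\alpha-u).
\end{equation}

By Lemma \ref{transverse}, the submanifold $\iota: N\hookrightarrow N_\ft$ is the transverse zero set of a $G$-equivariant map to
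\[
(\fk/\ft)^*\otimes\R^3\cong\bigoplus_{\alpha>0}\big(\C_\alpha\oplus\C_{\alpha+u}\oplus\C_{\alpha-u}\big).
\]
The Gysin map of $\iota$ therefore satisfies
\[
\iota_*\iota^*\overline{a}=\overline{a}\prod_{\alpha>0}\alpha(\alpha+u)(\alpha-u).
\]
This class divides the right-hand side of \eqref{nonvanishing}, so it is nonzero. Thus $\iota^*\overline{a}\neq0$.
\end{proof}

\section{Stiefel Manifolds and Their Quotients}
It remains to prove Theorem \ref{general thm}(2) and Corollary \ref{BGP cor}.

Let $m\geq4$, and let $S$ be the unit sphere in the space $\HH^m$ of row vectors. The $I_a$ are given by right multiplication by imaginary quaternions. Let $K_0$ be the group of unit quaternions, acting freely on $S$ by left multiplication. Write $x=x^0+ix^1+jx^2+kx^3$ with $x^0,\dots,x^3\in\R^m$. The moment map of $K_0$ vanishes at $x$ exactly when these four vectors are orthogonal and of equal length; see \cite{BGM} or \cite[Section~1]{BGP}. Its zero set is thus the Stiefel manifold
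\[
V=V_4(\R^m),
\]
and $M=V/K_0$ is a 3-Sasakian manifold of dimension $4(m-4)+3$.

The orthogonal complement of the frame defines a vector bundle of rank $m-4$ on $V$. It is oriented by the frame together with the orientation of $\R^m$. Since $K_0$ rotates each frame within its span, this bundle descends to an oriented bundle $F$ on $M$.

\begin{prop}\label{euler prop}
For even $m\geq 6$, the Euler class $e(F)\in H^{m-4}(M)$ is not in the image of $H^*_{K_0}(S)$.
\end{prop}
\begin{proof}
Fixing the first three vectors of the frame gives a sphere $S^{m-4}\subset V$, on which $F$ pulls back to the tangent bundle. As $m-4$ is even, $e(F)\neq0$.

Let $\tau\in O(m)$ be a reflection. It acts on $S$, commutes with $K_0$ and preserves $V$. The induced map of $M$ lifts to $F$, reversing the orientation, so $\tau^*e(F)=-e(F)$.

On the other hand, $O(m)$ lies in the connected group $Sp(m)$, which acts on $S$ by right matrix multiplication. This larger group does not preserve $V$, but it commutes with $K_0$. Hence $\tau$ acts trivially on $H^*_{K_0}(S)$, and so on the image of $H^*_{K_0}(S)$ in $H^*(M)$.
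\end{proof}

Next, let $\bp=(p_1,\dots,p_{\lfloor m/2\rfloor})$ be a vector of integers. Let $U(1)_\bp$ denote the circle acting on $\R^m$ by rotating $\lfloor m/2\rfloor$ orthogonal planes with speeds $p_i$. Put $K=K_0\times U(1)_\bp$. For this group, $n=m-5$ and $N\subseteq V$.

\begin{lemma}\label{stages}
Suppose that $m\geq5$ and that $K$ acts with finite stabilizers on $N$. Then $(V,N)$ is $(2n+1)$-connected, and $H^r_K(V)\to H^r(S\red K)$ is an isomorphism for $r\leq2n+1$.
\end{lemma}
\begin{proof}
The circle $U(1)_\bp$ acts on the compact connected 3-Sasakian manifold $M$. Its moment map is induced from the one on $S$, and so has zero set $N/K_0$. Apply Theorem \ref{torus thm} to this action, and use that $V\to M$ is a principal $K_0$-bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general thm}(2)]
First take the group $K_0$, with $m=n+4$. If $n=0$, then $V=O(4)$ and $M$ are disconnected, and both assertions follow. If $n\geq1$, then $V$ is $(n-1)$-connected, and $\pi_n(V)$ is $\Z$ for even $n$ and $\Z/2$ for odd $n$ \cite[\S25]{Steenrod}. Hence $(S,V)$ is not $(n+1)$-connected. For even $n\geq2$, Proposition \ref{euler prop} shows that $\kappa$ is not surjective in degree $n$.

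For odd $n$, take $m=n+5$ and $K=K_0\times U(1)_\bp$, with $0<p_1<\dots<p_{m/2}$. Under a maximal torus $T$ of $K$, the space $\HH^m$ is a sum of $m$ quaternionic lines with weights $(1,\pm p_i)$. No two of these weights are proportional. So a point of $S$ with infinite stabilizer in $T$ lies in a single line, where the moment map of $T$ does not vanish. By Remark \ref{torus remark}, $K$ acts with finite stabilizers on $N$.

In degree $n+1$, the Kirwan map factors as
\[
H^{n+1}_K(S)\longrightarrow H^{n+1}_K(V)=H^{n+1}_{U(1)_\bp}(M)\longrightarrow H^{n+1}(S\red K).
\]
The second arrow is an isomorphism, by Lemma \ref{stages}. The equivariant Euler class of $F$ is not in the image of the first arrow: otherwise, forgetting the circle action would contradict Proposition \ref{euler prop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BGP cor}]
The manifolds $\mathcal{M}^{11}(\bp)$ and $\mathcal{M}^{15}(\bp)$ are the quotients $S\red K$, with $K=K_0\times U(1)_\bp$, for $m=7$ and $m=8$. Thus $n=2$ and $n=3$, respectively. The admissibility conditions on $\bp$ make the action of $K$ on $N$ free \cite[Sections~2 and~4]{BGP}.

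In both cases $V$ is $2$-connected, and by Lemma \ref{stages} so is $N$. The homotopy sequence of the bundle $N\to N/K$ gives $\pi_1(N/K)=0$ and $\pi_2(N/K)\cong\pi_1(K)=\Z$. By the Hurewicz theorem, $H_2(N/K,\Z)\cong\Z$.

The manifold $V$ has the rational cohomology of $S^7\times S^{11}$ when $m=7$, and that of $S^4\times S^7\times S^{11}$ when $m=8$. In degrees at most $6$, the Serre spectral sequence therefore shows that the Poincar\'e series of $H^*_K(V)$ agrees with
\[
\frac{1}{(1-t^2)(1-t^4)},\qquad\text{respectively}\qquad\frac{1+t^4}{(1-t^2)(1-t^4)}.
\]
Lemma \ref{stages} gives the Betti numbers of $N/K$ in degrees at most $2n$. Proposition \ref{hodge prop}(1) gives $b_{2n+1}=0$, and Poincar\'e duality gives the rest.

Finally, by Theorem \ref{torus thm}, a torus quotient of a sphere with $n\geq2$ and $b_2=1$ has $b_4=1$. Our manifolds have $b_2=1$ and $b_4\geq2$.
\end{proof}

\section{Appendix: Quadratic Forms on Quaternionic Vector Spaces}
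Here we prove the two index estimates used above. Let $(\mathcal{V},g)$ be a Euclidean vector space with orthogonal complex structures $I_1,I_2,I_3$ satisfying the quaternion relations. Let $B_1,B_2,B_3$ be skew endomorphisms that commute with every $I_a$. Let $\cH\subseteq\mathcal{V}$ be a quaternionic subspace of real dimension $4h$; it need not be preserved by the $B_a$. For $c>0$ and $v\in\cH$, set
\[
q_0(v)=\sum_{a=1}^3 g(I_aB_av,v),\qquad q(v)=q_0(v)-c|v|^2.
\]

\begin{prop}\label{linear algebra}
\mbox{}
\begin{enumerate}
\item The form $q$ has index at least $h$.
\item If $B_2=B_3=0$, then $q$ has index at least $2h$.
\end{enumerate}
\end{prop}
\begin{proof}
The operator $I_b^{-1}I_aI_b$ equals $I_a$ if $b=a$, and $-I_a$ otherwise. So replacing $v$ by $I_bv$ preserves $g(I_aB_av,v)$ if $b=a$, and changes its sign otherwise. It follows that
\begin{equation}\label{average}
q(v)+q(I_1v)+q(I_2v)+q(I_3v)=-4c|v|^2.
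\end{equation}
Let $\nu$ be the index of $q$. There is a real subspace $\mathcal{W}\subseteq\cH$ of codimension $\nu$ on which $q\geq0$. The vectors $v$ for which $v$, $I_1v$, $I_2v$ and $I_3v$ all lie in $\mathcal{W}$ form a subspace of codimension at most $4\nu$. By \eqref{average}, this subspace is zero. Hence $4\nu\geq4h$, which is (1).

If $B_2=B_3=0$, then $q_0(I_2v)=-q_0(v)$. So $q_0$ has as many positive eigenvalues on $\cH$ as negative ones. Thus $q_0\leq0$ on a subspace of dimension at least $2h$, and $q$ is negative definite on that subspace.
\end{proof}

\end{document}
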